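\documentclass[journal,draftcls,onecolumn,letterpaper,11pt]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\Pro}{\mathsf{P}}
\newcommand{\Exp}{\mathsf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{Second-order optimal ordering rules for sequential anomaly identification under sampling constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Several independent data sources are monitored, the number of anomalous ones lies between two known bounds, and on average at most $K$ sources may be observed per time instant. Tsopelakos and Fellouris showed that ordering sampling rules minimize the expected time to identify the anomalies to first order as the error levels vanish. They assumed moments of an order that grows exponentially with the number of sampled sources, and they asked whether an ordering rule can be second-order optimal. We first remove the moment assumption: finite Kullback--Leibler divergences suffice. We then construct an ordering rule whose expected stopping time is within an additive constant of the minimum over all policies that respect the budget on every sample path. This holds for all values of the parameters and requires only finite variances. We also determine the minimum up to a constant. When the budget is imposed only in expectation, the same rule stays within a constant of the minimum outside explicit degenerate cases. In those cases a second-order optimal policy still exists, but an example shows that it cannot always be an ordering rule.
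\end{abstract}

\section{Introduction}

A system that supervises many sensors, network links or frequency bands must find the abnormal ones quickly, and it often cannot observe all of them at once. This is a sequential multiple testing problem in which the observer also chooses where to look, so it belongs to the sequential design of experiments initiated by Chernoff \cite{Chernoff}. Song and Fellouris \cite{SF} solved it to first order when all sources are observed and the number of anomalies lies between given bounds. Tsopelakos and Fellouris \cite{TF22} added a sampling budget, and showed that first-order optimality is retained if each source is sampled at random with a suitable probability.

\emph{Ordering} rules instead sample the sources about which the evidence is weakest. They were analyzed in special cases in \cite{CZ,HCZ}, and in general by Tsopelakos and Fellouris \cite{TF}, whose paper is our starting point. Its main result \cite[Proposition IV.2]{TF} is the first-order optimality of suitably designed ordering rules. It requires the log-likelihood ratios to have a finite moment of order greater than $\max\{8,3\cdot 2^{k-1}+1\}$, where $k$ is the largest number of sources selected by ordering within one group. It also requires a set of sources, sampled at every instant, that satisfies a two-sided inequality. The paper closes by asking whether an ordering rule can be \emph{second-order} optimal in the general setup, that is, optimal up to an additive constant.

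Second-order results for controlled sensing are due to Keener \cite{Keener} and to Lalley and Lorden \cite{LL}. As explained in \cite{TF}, the latter analysis covers one anomaly and one sample per instant. Liu and Song \cite{LS} recently proved second-order optimality when every source is observed at all times. They also expanded the optimal expected time as $\tau L+\kappa\sqrt L+O(L^{1/4+\epsilon})$, where $L$ is the absolute logarithm of the error level; see \cite{DTV} for earlier expansions of this type. The recent extension of the constrained problem to composite hypotheses \cite{TFM} is of first order.

This work makes three contributions.
\begin{enumerate}[(i)]
\item The rules of \cite{TF} are first-order optimal whenever the Kullback--Leibler divergences are finite, and no source has to be sampled by force (Theorem \ref{th:first}).
\item Under finite variances, a new ordering rule is second-order optimal among all policies that meet the budget on every sample path (Theorem \ref{th:second}). There is no restriction on the budget, the bounds on the number of anomalies, or the heterogeneity of the sources. Under third moments we obtain the optimal time as $\tau L+\kappa\sqrt L+O(1)$ (Corollary \ref{cor}). For familywise errors this also sharpens the remainder in \cite{LS}.
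\item When the budget is imposed only in expectation, as in \cite{TF22,TF}, a second-order optimal policy always exists, and outside explicit degenerate cases the new rule is one (Theorem \ref{th:avg}). Some exception is necessary, since in one example every ordering rule loses a term of order $\sqrt L$. The rules of \cite{TF} lose such a term even in non-degenerate cases (Proposition \ref{pr:neg}).
\end{enumerate}

The new rule treats the sources as jobs to be completed on $K$ machines. It repeatedly computes the shortest deterministic schedule \cite{McN} and samples the sources with the most work left. This is the longest-expected-processing-time priority of stochastic scheduling; see, e.g., \cite{CR}. To analyze it we count the steps that turn out to be wrong in hindsight, an idea taken from the compensated coupling of Vera and Banerjee \cite{VB}. Here the hindsight benchmark depends on the policy, and a separate argument shows that its mean does so only by a constant.

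Section \ref{sec:form} formulates the problem and Section \ref{sec:bench} introduces the benchmark. Section \ref{sec:rules} defines the rules and states the results. Sections \ref{sec:cons}, \ref{sec:first} and \ref{sec:second} establish consistency, first-order optimality and second-order optimality. Section \ref{sec:comp} contains the negative results and Section \ref{sec:concl} concludes. Two longer proofs are in the appendices.

We write $[M]:=\{1,\dots,M\}$ and $x^+:=x\vee0$. For a vector, $|z|$ is the maximum norm, and $\vee$ acts coordinatewise. The letters $C$ and $\epsilon$ denote large and small positive constants that may change from line to line and do not depend on the error levels. All inequalities are asserted for sufficiently small error levels.

\section{Problem formulation}\label{sec:form}

There are $M$ independent sources. Source $i$ produces iid observations, with density $f_{1i}$ if it is anomalous and $f_{0i}$ if it is regular. The set $A$ of anomalous sources belongs to
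\[
\cP:=\{D\subseteq[M]:\ell\le|D|\le u\},
\]
where $0\le\ell\le u\le M$, $\ell<M$ and $u>0$. The corresponding probability and expectation are $\Pro_A$ and $\Exp_A$. Throughout, the divergences
\[
I_i:=\int f_{1i}\log(f_{1i}/f_{0i}),\qquad J_i:=\int f_{0i}\log(f_{0i}/f_{1i})
\]
are positive and finite. For the second-order results we also assume that
\begin{equation}\label{var}
\log(f_{1i}/f_{0i})\text{ has finite variance under }f_{1i}\text{ and under }f_{0i},\qquad i\in[M].
\end{equation}

A \emph{policy} samples a set $R(n)\subseteq[M]$ at step $n$, chosen from the earlier observations and independent randomization variables. At an almost surely finite stopping time $T$ it declares a set $\Delta\in\cP$. Let $N_i(n)$ be the number of samples from source $i$ in the first $n$ steps. The error constraints are
\begin{equation}\label{err}
\Pro_A(\Delta\setminus A\ne\emptyset)\le\alpha,\qquad \Pro_A(A\setminus\Delta\ne\emptyset)\le\beta,\qquad A\in\cP .
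\end{equation}
Given a real number $K\in(0,M]$, we consider two classes of policies that satisfy \eqref{err}:
\begin{align*}
\cC&:\quad \textstyle\sum_i\Exp_AN_i(T)\le K\,\Exp_AT\quad\text{for all }A\in\cP,\\
\cC^\circ&:\quad \textstyle\sum_iN_i(T)\le KT\quad \Pro_A\text{-a.s. for all }A\in\cP.
\end{align*}
The class $\cC$ is that of \cite{TF22,TF}. Its subclass $\cC^\circ$ allows every rule that samples at most $K$ sources per step, which is the constraint in \cite{CZ,HCZ}. Let $\cJ_A$ and $\cJ_A^\circ$ be the infima of $\Exp_AT$ over $\cC$ and $\cC^\circ$.

As in \cite{TF}, we let $\alpha,\beta\to0$ so that
\[
L:=|\log\beta|\to\infty,\qquad |\log\alpha|/L\to r\in(0,\infty).
\]
When $\ell=u$ the two events in \eqref{err} coincide, so we may then take $\alpha=\beta$ and $r=1$.

\section{A benchmark for optimality}\label{sec:bench}

\subsection{Stopping and decision rules}

Let $\Lambda_i(n)$ be the log-likelihood ratio (LLR) of $f_{1i}$ against $f_{0i}$ from the samples of source $i$ up to time $n$. The \emph{evidence of source $i$ for $D$} is $S_i^D(n):=\Lambda_i(n)$ if $i\in D$, and $S^D_i(n):=-\Lambda_i(n)$ otherwise. The estimate $\Delta_n$ consists of the sources with the $(p\vee\ell)\wedge u$ largest LLRs, where $p$ is the number of positive LLRs. Put
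\[
a:=|\log\beta|+2\log M,\qquad b:=|\log\alpha|+2\log M,\qquad\gamma:=a\vee b .
\]
With $D=\Delta_n$, let $\hat S:=\min_{i\in D}S_i^D(n)$ and $\check S:=\min_{j\notin D}S_j^D(n)$, where $\min\emptyset=\infty$. For a sampling rule $R$, let $T^R$ be the first time at which
\begin{equation}\label{stop}
\hat S\ge b\ \text{ if }|D|>\ell,\qquad \check S\ge a\ \text{ if }|D|<u,\qquad\hat S+\check S\ge\gamma .
\end{equation}
The decision is $\Delta_{T^R}$. This is the rule of \cite{SF} with slightly larger thresholds. The version used in \cite{TF} stops no later, so our upper bounds apply to it too.

A false positive at a time when \eqref{stop} holds requires $\Lambda_j\ge b$ for some $j\notin A$, or $\Lambda_j-\Lambda_i\ge\gamma$ for some $j\notin A$, $i\in A$. By Ville's inequality this has probability at most $M^2e^{-b}=\alpha$. False negatives are symmetric, so \eqref{err} holds for every sampling rule.

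\subsection{The underlying random walks}

In the proofs $A$ is fixed and is omitted from $\Pro$ and $\Exp$. We call $S_i:=S_i^A$ simply the \emph{evidence}. Let $\mu_i:=I_i$ for $i\in A$ and $\mu_i:=J_i$ otherwise. Without changing any distribution, we suppose that the $k$th sample drawn from source $i$ is the $k$th term of an iid sequence fixed in advance. Then $S_i(n)=W_i(N_i(n))$ for independent random walks $W_i$ with drifts $\mu_i$. Set
\[
Z_i(k):=W_i(k)/\mu_i-k,\qquad Z[N]:=(Z_i(N_i))_{i\in[M]} .
\]
Let $\cH^i_k$ be generated by the first $k$ terms of sequence $i$, all the other sequences, and the randomization variables. Then $N_i(T)$ is an $\cH^i$-stopping time. If $\Exp T<\infty$, Wald's identities give $\Exp Z[N(T)]=0$ and, under \eqref{var}, $\Exp|Z[N(T)]|^2\le C\,\Exp T$.

For $\eta>0$ define
\[
\Omega:=\max_i\sup_{k\ge0}\{\mu_ik/2-W_i(k)\},\qquad \Gamma_\eta:=\max_i\sup_{k\ge0}\{|Z_i(k)|-\eta k\}.
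\]
Since $\Exp e^{-W_i(1)}=1$, we have $\Exp e^{\theta(\mu_i/2-W_i(1))}\le1$ for some $\theta>0$. Hence $\Omega$ has an exponential tail. Under \eqref{var}, $\Exp\Gamma_\eta<\infty$, because a centered walk $Y$ with step variance $v$ satisfies $\Exp\sup_k\{Y(k)-\eta k\}\le v/(2\eta)$ \cite{Kingman}. The definition of $\Omega$ shows that $S_i(n)\ge-\Omega$ always, and it gives the following counting bound for $x\ge0$:
\begin{equation}\label{count}
\text{at most }C(1+x+\Omega)\text{ samples are ever drawn from sources with current evidence}\le x.
\end{equation}
For a stopping time $\sigma$, we write $\Omega^{(\sigma)}$ and $\Gamma_\eta^{(\sigma)}$ for the same variables computed from the terms not yet used at time $\sigma$. They are independent of the past and have the laws of $\Omega$ and $\Gamma_\eta$.

\subsection{A linear program}

The following quantities are defined for the set $A$, and in the same way for any $D\in\cP$. Let
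\[
b_A:=b\,\mathbf 1\{|A|>\ell\},\quad a_A:=a\,\mathbf 1\{|A|<u\},\quad\gamma_A:=\gamma\vee(a_A+b_A),\quad H:=[b_A,\gamma_A-a_A].
\]
For $h\in H$, the \emph{target} of source $i$ is $y_i(h):=h$ if $i\in A$ and $y_i(h):=\gamma_A-h$ otherwise. Inspection of \eqref{stop} shows that
\begin{equation}\label{target}
S_i(n)\ge y_i(h)\text{ for all }i\text{ and some }h\in H\quad\Longrightarrow\quad\Delta_n=A\text{ and \eqref{stop} holds.}
\end{equation}
Let $\cK:=\{0,1,\dots,M\}$ if $K>1$ and $\cK:=\{0\}$ if $K\le1$. For $z\in\mathbb R^M$ put
\[
q_i(h,z):=\frac{y_i(h)}{\mu_i}-z_i,\qquad q_0(h,z):=\frac1K\sum_{i=1}^Mq_i(h,z),\qquad
\varphi(z):=\min_{h\in H}\max_{k\in\cK}q_k(h,z).
\]
Thus $q_i$ is the number of samples that source $i$ requires when its noise is $z_i$, and $q_0$ is the time that the budget requires. Let $t_A:=\varphi(0)$, let $h^*$ be any minimizer for $z=0$, and let $n_i^*:=\lfloor y_i(h^*)/\mu_i\rfloor$. Our benchmark is
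\begin{equation}\label{V}
V_A:=\Exp\,\varphi(Z[n^*]).
\end{equation}

Replacing $(a,b)$ by $(1,r)$ gives the \emph{limit program}. Let $\tau_A$ be its value at $z=0$, so that $t_A\sim\tau_AL$. Fix a minimizer $\bar h$, with targets $\bar y_i$, and set
\[
c_i(A):=\bar y_i/(\mu_i\tau_A).
\]
These numbers lie in $[0,1]$ and sum to at most $K$. They are the minimum long-run sampling frequencies of \cite{TF22,TF}.\footnote{We take the program as their definition, and not the closed forms in \cite[Appendix A]{TF}. For $M=u=2$, $\ell=K=1$, $A=\{1\}$, $r>1$ and $I_1<J_2$, those formulas correspond to $h=b-a$, whereas the minimum is at $h=0$.} Source $i$ is \emph{needed} for $A$ if $c_i(A)>0$, and \emph{saturated} if $c_i(A)=1$. The budget is \emph{tight} if $\sum_ic_i(A)=K$.

We also use the dual program. Each $q_k$ is affine in $h$. Its slope does not depend on $\alpha,\beta$ and is nonzero for $k\ge1$. Let $\cL$ be the finite set of probability vectors $\lambda$ on $\cK$ of two kinds: the unit vectors, and the vectors on two indices with slopes of opposite signs for which $\sum_k\lambda_kq_k$ is constant in $h$. Put
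\[
w_\lambda:=(\lambda_i+\lambda_0/K)_{i\in[M]},\qquad t_\lambda:=\min_{h\in H}\sum_k\lambda_kq_k(h,0),\qquad\varphi_\lambda(z):=t_\lambda-w_\lambda\cdot z,
\]
where $\lambda_i:=0$ for $i\notin\cK$. Then $\varphi=\max_{\lambda\in\cL}\varphi_\lambda$. Indeed, at a minimizing $h$, either one of the largest $q_k$ attains its own minimum over $H$, or two of them have slopes of opposite signs.

Call $\lambda$ \emph{active} if $t_\lambda\sim\tau_AL$. Let $\cL^*$ be the set of active vectors and $\varphi^*:=\max_{\lambda\in\cL^*}\varphi_\lambda$. For every choice of $\bar h$, an active vector can charge only saturated sources and, if the budget is tight, the index $0$. An inactive vector has $t_\lambda\le t_A-\epsilon L$, so it can attain the maximum only if $|z|\ge\epsilon L$. Therefore
\begin{equation}\label{star}
0\le\varphi(z)-\varphi^*(z)\le C|z|^2/L .
\end{equation}
Finally, if $\Psi$ is convex and piecewise linear on a compact interval, with slopes in a fixed finite set, then
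\begin{equation}\label{sharp}
\operatorname{dist}(h,\arg\min\Psi)\le C\,(\Psi(h)-\min\Psi).
\end{equation}

\subsection{A universal lower bound}

The next lemma says that every admissible policy nearly reaches a target.

\begin{lemma}\label{lem:def}
Let a policy satisfy \eqref{err}, and write $N=N(T)$. There are random variables $h\in H$ and $d\ge0$, determined at time $T$, such that $\Exp d\le C$ and
\begin{equation}\label{feas}
q_i(h,Z[N])\le N_i+d,\qquad i\in[M].
\end{equation}
Moreover, $\cJ_A\ge t_A-C$.
\end{lemma}

\begin{IEEEproof}
If $|A|>\ell$ and $i\in A$, a change of measure gives
\[
\Pro_A(\Delta=A,\ S_i(T)\le b-x)\le e^{b-x}\,\Pro_{A\setminus\{i\}}(\Delta=A)\le M^2e^{-x}.
\]
The alternative $A\cup\{j\}$ gives the same bound for $S_j(T)\le a-x$ when $|A|<u$ and $j\notin A$. The alternative $(A\setminus\{i\})\cup\{j\}$ gives it for $S_i(T)+S_j(T)\le\gamma-x$.

Let $e\ge0$ be the smallest number such that the values $S_i(T)+e$ are at least $b_A$ on $A$, at least $a_A$ on $A^c$, and sum to at least $\gamma$ for every pair $i\in A$, $j\notin A$. Recall that $S_i\ge-\Omega$. Hence $e\le\gamma+\Omega$ always, and the bounds above control $e$ on $\{\Delta=A\}$. Since $\gamma\Pro(\Delta\ne A)\to0$, we get $\Exp e\le C$. There is $h\in H$ with $S_i(T)+e\ge y_i(h)$ for all $i$, which is \eqref{feas} with $d=e/\min_i\mu_i$.

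For a policy in $\cC$ with $\Exp T<\infty$, taking expectations in \eqref{feas} gives $q_k(\Exp h,0)\le\Exp T+C$ for every $k$. Thus $t_A\le\Exp T+C$.
\end{IEEEproof}

\section{Ordering sampling rules}\label{sec:rules}

\subsection{Rules with a fixed split}

The rules of \cite{TF} divide the budget between the two estimated groups in advance. For each $D\in\cP$ one chooses a set $\hat G(D)\subseteq D$ and a number $\hat N(D)\in[|\hat G(D)|,|D|]$. If $\Delta_n=D$, step $n+1$ samples $\hat G(D)$ together with the
\[
\lfloor\hat N(D)\rfloor-|\hat G(D)|+\mathbf 1\{\hat U_n\le\hat N(D)-\lfloor\hat N(D)\rfloor\}
\]
sources of $D\setminus\hat G(D)$ that have the least evidence for $D$. It treats $D^c$ in the same way, using $\check G(D)$, $\check N(D)$ and $\check U_n$. The variables $\hat U_n,\check U_n$ are independent and uniform on $[0,1]$. We call such a rule a \emph{fixed-split} rule.

\begin{theorem}\label{th:first}
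Let $R$ be a fixed-split rule such that, for every $D\in\cP$, we have $\hat N(D)+\check N(D)\le K$ and
\begin{equation}\label{design}
\hat N(D)-|\hat G(D)|\ge\sum_{i\in D\setminus\hat G(D)}c_i(D),\qquad
\check N(D)-|\check G(D)|\ge\sum_{j\in D^c\setminus\check G(D)}c_j(D).
\end{equation}
Then the resulting policy is in $\cC$, and $\Exp_AT^R\sim\cJ_A\sim\tau_AL$ for every $A\in\cP$. No moment assumption is needed beyond the finiteness of $I_i$ and $J_i$.
\end{theorem}

Condition \eqref{design} is the lower half of the two-sided inequality in \cite[Proposition IV.2]{TF}, and it allows $\hat G=\check G=\emptyset$. In particular, the conjecture of \cite{HCZ} discussed in \cite[Section VII]{TF} holds without the extra proviso made there.

\subsection{The pooled rule}

A fixed split cannot move samples to the group that happens to fall behind. The next rule ranks all sources in a single list. Let
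\[
k_n:=\lfloor Kn\rfloor-\lfloor K(n-1)\rfloor\in\{\lfloor K\rfloor,\lceil K\rceil\},\qquad n_0:=\lceil\sqrt L\rceil .
\]

\begin{definition}
At step $n+1$, the \emph{pooled rule} samples the first $k_{n+1}$ sources in the following order. Here $D=\Delta_n$, the quantities $H,y_i,\mu_i$ are those of $D$, and ties are broken in a fixed way.
\begin{itemize}
\item \emph{Phase 1} ($n<n_0$). The sources saturated for $D$ come first, then the other needed sources by increasing $S_i^D(n)$, then the rest. This order is computed at time $0$ and is recomputed only after steps at which $\lceil K\rceil$ sources are sampled.
\item \emph{Phase 2} ($n\ge n_0$). Let $\rho_i(h):=(y_i(h)-S_i^D(n))^+/\mu_i$, and let $h_n$ attain
\begin{equation}\label{plan}
m_n:=\min_{h\in H}\max\Big\{\max_i\rho_i(h),\ \frac1K\sum_i\rho_i(h)\Big\}.
\end{equation}
The sources are ordered by decreasing $\rho_i(h_n)$.
\end{itemize}
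\end{definition}

The rule is deterministic and takes exactly $\lfloor Kn\rfloor$ samples in $n$ steps. For integer $K$ it samples exactly $K$ sources per step.

\begin{theorem}\label{th:second}
Assume \eqref{var}. The pooled rule, with stopping time $T^R$, is in $\cC^\circ$, and for every $A\in\cP$,
\[
\Exp_AT^R=\cJ^\circ_A+O(1),\qquad\cJ_A^\circ=V_A+O(1).
\]
\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{var} and $|\log\alpha|=rL+O(1)$. Let $G$ have independent centered normal coordinates with variances $\tau_Ac_i(A)\operatorname{Var}Z_i(1)$. Then
\[
\cJ_A^\circ=\tau_AL+\kappa_A\sqrt L+o(\sqrt L),\qquad\kappa_A:=\Exp\max_{\lambda\in\cL^*}w_\lambda\cdot G .
\]
If the LLRs have finite third absolute moments, the remainder is $O(1)$.
\end{corollary}

\begin{theorem}\label{th:avg}
Assume \eqref{var}.
\begin{enumerate}[(i)]
\item The pooled rule satisfies $\Exp_AT^R=\cJ_A+O(1)$ if, for some minimizer $\bar h$ of the limit program of $A$, one of the following holds:
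\begin{enumerate}[(a)]
\item $K\le1$;
\item no source is saturated;
\item exactly one source is saturated and $\bar h$ is not an endpoint of its interval;
\item the budget is not tight.
\end{enumerate}
In cases (a)--(c), $\cJ_A=t_A+O(1)$.
\item For all values of the parameters there is a family of policies in $\cC$ such that $\Exp_AT=\cJ_A+O(1)$ for every $A\in\cP$.
\end{enumerate}
\end{theorem}

If the $I_i$, $i\in A$, are distinct and so are the $J_j$, $j\notin A$, then part (i) covers all but at most three values of $K$. Indeed, if it does not apply, the budget is tight, and either $\bar h$ is one of the two endpoints and a source is saturated, or both groups contain a saturated source. Each of these three situations determines the $c_i(A)$, and $K$ is their sum.

\section{Consistency}\label{sec:cons}

Call time $n$ \emph{$x$-weak} if some source $i$ needed for $\Delta_n$ has $S_i^{\Delta_n}(n)\le x$.

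\begin{lemma}\label{lem:zone}
The following statements hold for every sampling rule.
\begin{enumerate}[(i)]
\item $S_i^{\Delta_n}(n)\ge-\Omega$ for all $i$ and $n$. Hence, if $x\ge\Omega$ and $S_i^{\Delta_n}(n)\le x$, then $S_i(n)\le x$. Also, $|\Lambda_i(n)|\le\Omega$ for every $i\in\Delta_n\triangle A$.
\item For distinct $D,D'\in\cP$, the set $D\triangle D'$ contains a source needed for $D$.
\item If $\Delta_n\ne A$, then $n$ is $\Omega$-weak, and some source needed for $A$ has evidence at most $\Omega$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(i) A source in $\Delta_n$ has a positive LLR or one of the $\ell$ largest LLRs. The set $A$ supplies at least $\ell$ LLRs that are at least $-\Omega$, so the first claim holds on $\Delta_n$. The argument for the complement is symmetric. The other claims follow, since $S_i=\pm S_i^{\Delta_n}$ and $S_i\ge-\Omega$.

(ii) If the limit target of the sources in $D$ is zero, then $|D|=\ell$. So $D'\setminus D$ is nonempty, and its sources have a positive target. The case of a zero target on $D^c$ is symmetric. In the remaining case every source is needed.

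(iii) Apply (ii) to $(\Delta_n,A)$ and to $(A,\Delta_n)$, and use (i).
\end{IEEEproof}

\begin{lemma}\label{lem:fixed}
For a rule as in Theorem \ref{th:first}, the number of times $n$ with $\Delta_n\ne A$ has finite mean, and $\Exp(T^R)^2\le CL^2$.
\end{lemma}

\begin{IEEEproof}
Let $p_0\in(0,1)$ be smaller than every nonzero fractional part of the numbers $\hat N(D),\check N(D)$. Call $n$ \emph{lucky} if $\hat U_n,\check U_n\le p_0$. Let $x\ge\Omega$, and let $n$ be lucky and $x$-weak. By \eqref{design}, step $n+1$ samples either the weak needed source or a source with no more evidence for $\Delta_n$. By Lemma \ref{lem:zone}(i) and \eqref{count}, there are at most $C(1+x+\Omega)$ such times.

Whether $n$ is lucky is independent of $\Delta_n$. Taking $x=\Omega$ and using Lemma \ref{lem:zone}(iii) therefore gives the first claim.

If $n$ is not $(\gamma+\Omega)$-weak, then $\Delta_n=A$ and the needed sources have evidence above $\gamma+\Omega$. The other sources have evidence at least $-\Omega$ and no individual threshold, so \eqref{stop} holds. Hence at most $C(L+\Omega)$ lucky times precede $T^R$. The lucky times are independent of $\Omega$, and the second claim follows.
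\end{IEEEproof}

In Phase 1 of the pooled rule, a \emph{round} consists of the steps between two computations of the order. Rounds have bounded length.

\begin{lemma}\label{lem:pooled}
The pooled rule has the following properties.
\begin{enumerate}[(i)]
\item At most $C(1+\Omega)$ rounds start with a wrong estimate.
\item Outside an event of probability at most $Ce^{-\epsilon n_0}$, for all $n\ge n_0$ we have $\Delta_n=A$ and every source needed for $A$ has evidence above $\epsilon n_0$.
\item $T^R\le C(L+\Omega)$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
A complete round samples the first $\lceil K\rceil$ sources of the order. Suppose it starts at an $x$-weak time, with $x\ge\Omega$. If the weak source is saturated, it is among the first $\lfloor K\rfloor$. If not, fewer than $K$ sources are saturated, so the weakest unsaturated needed source is among the first $\lceil K\rceil$. Either way the round draws a sample from a source with evidence at most $x$. By \eqref{count}, at most $C(1+x+\Omega)$ rounds start at $x$-weak times. Taking $x=\Omega$ proves (i).

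Let $\sigma$ be the first time at which all sources needed for $A$ have evidence above $2\epsilon n_0$. For small $\epsilon$, the same count with $x=2\epsilon n_0$ gives $\sigma\le n_0$ on $\{\Omega\le\epsilon n_0\}$. If also $\Omega^{(\sigma)}\le\epsilon n_0$, these sources stay above $\epsilon n_0\ge\Omega$ forever. Lemma \ref{lem:zone}(iii) then gives (ii).

For $n_0\le n<T^R$ we have $m_n>0$, by \eqref{target} applied to $\Delta_n$. So the first source in the order has $S_i^{\Delta_n}(n)<2\gamma$, and its evidence is at most $2\gamma+\Omega$. Steps with $k_n\ge1$ occur at bounded intervals, so \eqref{count} gives (iii).
\end{IEEEproof}

\section{First-order optimality}\label{sec:first}

\begin{IEEEproof}[Proof of Theorem \ref{th:first}]
Given the data observed so far, the expected number of samples at the next step is at most $K$. So the policy is in $\cC$. By Lemma \ref{lem:def}, it remains to show that $\limsup\Exp T^R/L\le\tau_A$. We claim that almost surely
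\begin{equation}\label{rate}
\liminf_{n\to\infty}S_i(n)/n\ge c_i(A)\mu_i=\bar y_i/\tau_A,\qquad i\in[M].
\end{equation}
By Lemma \ref{lem:fixed}, $\Delta_n=A$ from some finite time $s$ on. So \eqref{rate} and \eqref{stop} give $\limsup T^R/L\le\tau_A$ almost surely. The same lemma shows that $T^R/L$ is uniformly integrable, and the theorem follows.

By symmetry it suffices to prove \eqref{rate} for $i\in A$, and we may assume that $g:=c_i(A)\mu_i>0$. Note that $g\le\mu_i$ and that $g$ is the same for all $i\in A$. The strong law gives
\begin{equation}\label{slln}
S_j(m)=\mu_jN_j(m)+o(n)\quad\text{uniformly in }j\in[M]\text{ and }m\le n .
\end{equation}
If $i$ is sampled at every step in $(s,n]$, then $S_i(n)=\mu_in+o(n)$, which is enough. Otherwise $i$ belongs to $F:=A\setminus\hat G(A)$. Let $m\in(s,n]$ be the last step at which $i$ is not sampled. Put $x:=S_i(m)$ and $p:=\hat N(A)-|\hat G(A)|$.

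Source $i$ and the sources of $F$ sampled at step $m$ number at least $\lfloor p\rfloor+1$. All of them have evidence at most $x$ at time $m-1$. By \eqref{slln}, their evidence was at most $x+o(n)$ at all earlier times. Each step in $(s,m]$ samples at most $\lfloor p\rfloor+1$ sources of $F$, namely those with the least evidence. Hence every sample drawn from $F$ at these steps came from a source with evidence at most $x+o(n)$. Using \eqref{slln} again, $N_j(m)\le x/\mu_j+o(n)$ for all $j\in F$.

Summing over $F$, and using the strong law for the variables $\hat U$, we get $pm\le x\sum_{j\in F}1/\mu_j+o(n)$. By \eqref{design}, $p\ge g\sum_{j\in F}1/\mu_j$, so $x\ge gm-o(n)$. Therefore
\[
S_i(n)=x+\mu_i(n-m)+o(n)\ge gn-o(n),
\]
which proves \eqref{rate}.
\end{IEEEproof}

\section{Second-order optimality}\label{sec:second}

In this section \eqref{var} holds. We show that the pooled rule takes a time close to $\varphi(Z[N])$, where $N$ is its own vector of sample sizes. We then show that replacing $N$ by $n^*$ changes the mean only by a constant.

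\subsection{Comparison with hindsight}

The \emph{informed rule} is the pooled rule with $A$ in place of $\Delta_n$ throughout Phase 2. For this rule let $T':=\inf\{n\ge n_0:m_n=0\}$. Outside the exceptional event of Lemma \ref{lem:pooled}(ii) the two rules coincide, and $T^R\le T'$ by \eqref{target}. Lemma \ref{lem:pooled}(iii) and the Cauchy--Schwarz inequality give
\begin{equation}\label{oracle}
\Exp T^R\le\Exp T'+o(1).
\end{equation}

\begin{proposition}\label{pr:up}
For the informed rule, $\Exp T'\le CL$ and $\Exp\,[T'-\varphi(Z[N(T')])]\le C$.
\end{proposition}

\begin{IEEEproof}
\emph{Step 1: the remaining time.} We show that for $n_0\le n<T'$,
\begin{equation}\label{rem}
T'-n\le C(1+m_n+\Omega^{(n)}).
\end{equation}
Let $n\le n'<T'$, and let $i$ be first in the order at time $n'$, so that $S_i(n')<y_i(h_{n'})$. Suppose that $i\in A$, the other case being symmetric. Write $\check S(\cdot):=\min_{j\notin A}S_j(\cdot)$. Then
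\[
h_{n'}\le b_A\vee(\gamma_A-\check S(n')),
\]
since otherwise a slightly smaller $h$ would keep $\rho_j=0$ on $A^c$ and strictly reduce the objective in \eqref{plan}. By \eqref{plan} at time $n$,
\[
\check S(n')\ge\gamma_A-h_n-Cm_n-\Omega^{(n)},\qquad b_A\le h_n\le S_i(n)+Cm_n .
\]
Hence $S_i(n')-S_i(n)\le Cm_n+\Omega^{(n)}$. Applying \eqref{count} to the walks restarted at time $n$ proves \eqref{rem}.

Since $m_{n_0}\le C(L+\Omega)$, we obtain $\Exp T'\le CL$. Applying \eqref{rem} at the first time $n\ge n_0$ with $m_n\le x$, we also obtain
\begin{equation}\label{green}
\Exp\,\#\{n\in[n_0,T'):m_n\le x\}\le C(1+x),\qquad x\ge0.
\end{equation}

\emph{Step 2: the finishing time in hindsight.} Let $z:=Z[N(T')]$. For $0\le n\le T'$ put
\begin{align*}
\rho_i'(h,n)&:=(q_i(h,z)-N_i(n))^+,\\
\Psi_n(h)&:=\max\Big\{\max_i\rho_i'(h,n),\ \frac1K\Big(\lfloor Kn\rfloor-Kn+\sum_i\rho'_i(h,n)\Big)\Big\},
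\end{align*}
and $F_n:=n+\min_H\Psi_n$. Then $F_{T'}=T'$ and $F_{n+1}\le F_n+1+1/K$. Call $n$ \emph{bad} if $F_{n+1}>F_n$. If $B$ is the number of bad times before $T'$, then
\begin{equation}\label{tele}
T'\le F_0+CB.
\end{equation}

We give a criterion for $n$ not to be bad. Fix $\delta>0$. Suppose that there are $m>0$, $\rho\in[0,m]^M$ and $h\in H$ with the following properties.
\begin{enumerate}
\item[(P1)] Every source not sampled at step $n+1$ has $\rho_i\le(1-\delta)m$.
\item[(P2)] Either every sampled source has $\rho_i\ge\delta m$, or $\sum_i\rho_i\le(K-\delta)m$.
\item[(P3)] $m\ge1/\eta$, $|\rho_i'(h,n)-\rho_i|\le\eta m$ for all $i$, and both $\Psi_n(h)$ and $\min\Psi_n$ are within $\eta m$ of $m$.
\end{enumerate}
If $\eta$ is small enough in terms of $\delta$, then $n$ is not bad. To see this, use \eqref{sharp} to find a minimizer $h'$ of $\Psi_n$ with $|\rho'_i(h',n)-\rho_i|\le C\eta m$ for all $i$. Put $m':=\Psi_n(h')\ge(1-\eta)m$. We check that $\Psi_{n+1}(h')\le m'-1$.

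A sampled source has $\rho_i'(h',n+1)=(\rho'_i(h',n)-1)^+\le m'-1$. By (P1), any other source has $\rho_i'(h',n+1)\le(1-\delta+C\eta)m\le m'-1$. In the first case of (P2), $\sum_i\rho_i'$ drops by exactly $k_{n+1}$, so the second entry of $\Psi$ drops by exactly $1$. In the second case that entry is at most $(1-\delta/K+C\eta)m\le m'-1$. This proves the criterion.

\emph{Step 3: bad times in Phase 1.} Consider a round that starts with the estimate $A$. Take $m=\tau_AL$ and $\rho_i=c_i(A)m$, and let $h$ be the point of $H$ nearest to $L\bar h$. All saturated sources are sampled, which gives (P1). If a source that is not needed is sampled, then at most $\lceil K\rceil-1<K$ sources are needed. This gives (P2). Since $n_0=o(L)$, (P3) holds when $|z|\le\epsilon L$. By Lemma \ref{lem:pooled}(i) and Chebyshev's inequality, the expected number of bad times in Phase 1 is at most
\[
C\,\Exp(1+\Omega)+n_0\Pro(|z|>\epsilon L)\le C.
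\]

\emph{Step 4: bad times in Phase 2.} Take $m=m_n$, $h=h_n$ and $\rho_i=\rho_i(h_n)$, so that $\sum_i\rho_i\le Km$. A source that is not sampled has rank at least $\lfloor K\rfloor+1$. Hence $\rho_i\le Km/(\lfloor K\rfloor+1)$, which gives (P1). If a sampled source has $\rho_i<\delta m$, then $\sum_i\rho_i\le(\lceil K\rceil-1+M\delta)m$. This gives (P2) for small $\delta$.

We have $\rho_i(\cdot)=(q_i(\cdot,Z[N(n)])-N_i(n))^+$. So (P3) holds as soon as $m_n\ge C(1+|z-Z[N(n)]|)$. For any $\theta>0$, \eqref{rem} gives
\[
|z-Z[N(n)]|\le\theta(T'-n)+\Gamma^{(n)}_\theta\le C\theta(1+m_n+\Omega^{(n)})+\Gamma^{(n)}_\theta .
\]
Fix $\theta$ small. Then $n$ can be bad only if
\[
m_n\le Y_n:=C(1+\Omega^{(n)}+\Gamma_\theta^{(n)}).
\]
The variable $Y_n$ is independent of the history up to time $n$. Its law does not depend on $n$ and has finite mean. Integrating \eqref{green} with respect to this law bounds the expected number of bad times in Phase 2. Together with Step 3, this gives $\Exp B\le C$.

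\emph{Step 5: from $F_0$ to $\varphi$.} The number $F_0$ is defined with positive parts, and $\varphi(z)$ without them. Write $N=N(T')$. Let $h'$ attain $\varphi(z)$, and let $h''$ satisfy $q_i(h'',z)\le N_i$ for all $i$. Put
\[
x_i:=\tfrac12(q_i(h',z)+N_i),\qquad \bar t:=\tfrac12(\varphi(z)+T').
\]
Targets are nonnegative, so $x_i\ge(N_i-Z_i(N_i))/2\ge-\Gamma_1$. Hence $q_i((h'+h'')/2,z)^+\le x_i+\Gamma_1$. Moreover $\sum_ix_i\le K\bar t$, and $x_i\le\bar t$ if $K>1$. For $K\le1$ the second entry of $\Psi_0$ is always the larger one. In both cases $F_0\le\bar t+C\Gamma_1$. Inserting this in \eqref{tele} gives $T'\le\varphi(z)+C(B+\Gamma_1)$, which completes the proof.
\end{IEEEproof}

\subsection{The benchmark does not depend on the policy}

\begin{proposition}\label{pr:smooth}
Let $T$ be a stopping time of a sampling rule, with $\Exp T=O(L)$, and write $N=N(T)$. Suppose that $\sum_iN_i\le KT$ almost surely and that \eqref{feas} holds with $\Exp d=O(1)$. Put $t:=T+Md/K$. Then $t\ge\varphi(Z[N])$, and
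\[
V_A-C\le\Exp t\le V_A+C\big(1+\Exp[t-\varphi(Z[N])]\big).
\]
\end{proposition}

The proof is in Appendix \ref{app:smooth}.

\begin{IEEEproof}[Proof of Theorem \ref{th:second}]
The pooled policy satisfies \eqref{err} and takes $\lfloor KT^R\rfloor$ samples, so it is in $\cC^\circ$. Since $V_A=O(L)$, only policies with $\Exp T=O(L)$ matter for the lower bound. For these, Lemma \ref{lem:def} and Proposition \ref{pr:smooth} give $\Exp T\ge V_A-C$.

The informed rule satisfies \eqref{feas} at time $T'$ with $d=0$. So Propositions \ref{pr:up} and \ref{pr:smooth} give $\Exp T'\le V_A+C$, and \eqref{oracle} completes the proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{cor}]
Here $t_\lambda=\tau_AL+O(1)$ for $\lambda\in\cL^*$. By \eqref{sharp} we can choose $h^*=L\bar h+O(1)$, so that $n_i^*=c_i(A)\tau_AL+O(1)$. By \eqref{star},
\[
V_A=\tau_AL+\Exp\max_{\lambda\in\cL^*}(-w_\lambda\cdot Z[n^*])+O(1).
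\]
The central limit theorem and boundedness in $L^2$ give the first claim.

A sum of $n$ centered iid variables $\xi_k$ of variance $v$ can be coupled with a $\mathcal N(0,nv)$ variable so that the mean absolute difference is at most $\Exp|\xi_1|^3/v$ \cite{Goldstein}. Couple each coordinate in this way. The maximum above is a Lipschitz function, so the second claim follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:avg}(i)]
Suppose first that $\cL^*$ has one element. Then $\varphi^*$ is affine, so $V_A=t_A+O(1)$ by \eqref{star}. The claim follows from Theorem \ref{th:second} and Lemma \ref{lem:def}. This covers (a) and (b), where only the unit vector at $0$ is active.

In case (c), let $i$ be the saturated source. If $q_0$ has slope zero, a small change of $\bar h$ leads to case (b). Otherwise no unit vector is active, since $\bar h$ is interior. Only the vector supported on $\{0,i\}$ remains.

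In case (d), with $K>1$, no active vector charges $0$. Let a prime denote the problem with budget $M$. Then $\varphi'(z)=\min_h\max_{i\ge1}q_i(h,z)\ge\varphi^*(z)$. In particular $\varphi'(0)\ge t_A$, so $h^*$ is also a minimizer for that problem. By \eqref{star}, $V_A\le V_A'+C$. Every policy meets the budget $M$ on every path, so Theorem \ref{th:second} gives $\cJ_A\ge V_A'-C\ge V_A-C$.
\end{IEEEproof}

Part (ii) of Theorem \ref{th:avg} is proved in Appendix \ref{app:exist}.

\section{Comparison with existing ordering sampling rules}\label{sec:comp}

In the class $\cC$, a policy may sample intensively and then wait. Suppose a policy satisfies \eqref{err} and stops at a time $T_0$ with $\Exp_DT_0=O(L)$ for all $D$. After deciding $D$, let it stay idle for
\[
1+\Big\lceil\Big(K^{-1}\sum_i\Exp_DN_i(T_0)-\Exp_DT_0\Big)^+\Big\rceil
\]
steps. Wrong decisions have probability $o(1/L)$. Hence the new policy is in $\cC$, and
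\begin{equation}\label{pad}
\Exp_AT=\max\Big\{\Exp_AT_0,\ K^{-1}\sum_i\Exp_AN_i(T_0)\Big\}+O(1).
\end{equation}

Ordering rules cannot do this. Let $\cX$ be the $\sigma$-field generated by all the data sequences. Consider the condition
\begin{equation}\label{cond}
\Exp\Big[\sum_iN_i(T)\,\Big|\,\cX\Big]\le K\,(\Exp[T\mid\cX]+1).
\end{equation}
It holds in $\cC^\circ$. It also holds, for any stopping rule, for every fixed-split rule with $\hat N+\check N\le K$ and every probabilistic rule of \cite{TF22} whose probabilities sum to at most $K$. The reason is that the number of samples at each step is then drawn with a fresh randomization variable and has mean at most $K$. The extra $1$ allows $T$ to depend on the last of these variables.

\begin{proposition}\label{pr:neg}
Assume \eqref{var}.
\begin{enumerate}[(i)]
\item Suppose that $\ell<|A|<u$ and no source is saturated. Every rule in Theorem \ref{th:first}, with any stopping and decision rules satisfying \eqref{err}, has $\Exp_AT\ge\cJ_A+\epsilon\sqrt L$.
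\item Let $M=u=3$, $\ell=0$, $K=2$, $J_2=J_3=2J_1$ and $A=\emptyset$. Every policy satisfying \eqref{err} and \eqref{cond} has $\Exp_AT\ge\cJ_A+\epsilon\sqrt L$.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
Let $y_i:=b$ for $i\in A$ and $y_i:=a$ otherwise, and let $\nu_i$ be the first $k$ with $W_i(k)\ge y_i$. In both parts $y_i(h)\ge y_i$ on $H$. By Lemma \ref{lem:def}, $(\nu_i-N_i(T))^+\le C(1+d+\Omega^{(T)})$, which has bounded mean.

The $\nu_i$ are independent and $\cX$-measurable. They have mean $y_i/\mu_i+O(1)$ and variance of exact order $L$, and they are asymptotically normal \cite[Chapter 3]{Gut}. Hence $\Exp|\sum_i\theta_i\nu_i|\ge\epsilon\sqrt L$ for each fixed vector $\theta\ne0$.

(i) Write $\hat N=\hat N(A)$ and $\check N=\check N(A)$, and put
\[
X:=\sum_{i\in A}\nu_i/\hat N,\qquad Y:=\sum_{j\notin A}\nu_j/\check N .
\]
Apply the reasoning behind \eqref{cond} to each group separately. By Lemma \ref{lem:fixed}, the times with a wrong estimate contribute a bounded mean. So $\Exp[T\mid\cX]\ge X\vee Y$ up to an error of bounded mean. Moreover,
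\[
X\vee Y\ge\frac{\hat NX+\check NY}{K}+\frac{\hat N\wedge\check N}{K}\,|X-Y| .
\]
No source is saturated, so the first term has mean $t_A+O(1)=\cJ_A+O(1)$ by Theorem \ref{th:avg}(i). The second term has mean at least $\epsilon\sqrt L$.

(ii) Here $t_A=a/J_1$. By \eqref{cond} and $T\ge N_1(T)$, up to an error of bounded mean,
\[
\Exp[T\mid\cX]\ge\nu_1\vee\tfrac12(\nu_1+\nu_2+\nu_3)=\nu_1+\tfrac12(\nu_2+\nu_3-\nu_1)^+ .
\]
Since $\nu_2+\nu_3-\nu_1$ has bounded mean, $\Exp T\ge t_A+\epsilon\sqrt L$.

On the other hand, sample the three sources in parallel, each until its LLR leaves $(-a,b)$, and decide by the signs. This satisfies \eqref{err} and takes at most $2t_A+O(1)$ samples on average. Its expected duration is at most $\Exp\max_i\nu_i$. For $j=2,3$, the difference $\nu_j-\nu_1$ has variance $O(L)$ and mean at most $-\epsilon L$, so $\Exp(\nu_j-\nu_1)^+=O(1)$. Thus $\Exp\max_i\nu_i=t_A+O(1)$, and \eqref{pad} gives $\cJ_A\le t_A+O(1)$.
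\end{IEEEproof}

Part (i) shows that pooling is needed even when Theorem \ref{th:avg}(i) applies. Part (ii) shows that $\cJ_A^\circ$ cannot be replaced by $\cJ_A$ in Theorem \ref{th:second}, either for the pooled rule or for any rule that spreads its budget evenly over time.

\section{Conclusion}\label{sec:concl}

The question of \cite{TF} has an answer that depends on how the budget is enforced. If it is enforced on every sample path, the pooled ordering rule is second-order optimal for all parameters. If it is enforced only in expectation, that rule is second-order optimal outside degenerate cases, and no ordering rule is so in all cases. First-order optimality of the rules of \cite{TF} needs no moment assumption beyond finite divergences.

In the degenerate cases we have not determined the second-order term of $\cJ_A$, and the policy of Theorem \ref{th:avg}(ii) is not explicit. We have also not tracked how the constants depend on $M$ and on the densities. These questions, and the extension to composite hypotheses, remain open.

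\appendices

\section{Proof of Proposition \ref{pr:smooth}}\label{app:smooth}

Write $z:=Z[N]$. Since $K\le M$, \eqref{feas} and the budget give
\begin{equation}\label{feas2}
q_i(h,z)\le N_i+d\le t,\qquad q_0(h,z)\le\frac1K\sum_i(N_i+d)\le t .
\end{equation}
In particular $t\ge\varphi(z)$. Both $\Exp|z|^2$ and $\Exp|Z[n^*]|^2$ are $O(L)$, so by \eqref{star} we may replace $\varphi$ by $\varphi^*$ in the two bounds to be proved. If $\cL^*$ has one element, they follow from Wald's identity. So assume it has more, in which case $K>1$. Fix $\lambda^0\in\cL^*$ with $t_{\lambda^0}=t_A$, and put
\[
\delta_\lambda:=t_A-t_\lambda\ge0,\qquad s_\lambda:=t-\varphi_\lambda(z)\ge0 .
\]

For integers $m\ge-\max_in_i^*$, let $\pi(m):=((n_i^*+m)^+)_i$ and $X_m:=Z[\pi(m)]$. Thus $X_0=Z[n^*]$. For a large constant $B$, define
\[
m^-:=\min\{m:B|X_m|\ge-m\}\le0,\qquad m^+:=\lceil B|X_0|\rceil,\qquad N^\pm:=\pi(m^\pm).
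\]
Each $N_i^\pm$ is an $\cH^i$-stopping time of finite mean, at which $X_{m^\pm}$ is known. For a small constant $\eta$, let $\Gamma\ge0$ be the least number such that
\begin{equation}\label{window}
|Z_i(k)-Z_i(n_i^*)|\le\eta|k-n_i^*|+\Gamma\qquad\text{for all }i\text{ and }k\ge0.
\end{equation}
Kingman's bound, applied forward and backward from $n_i^*$, gives $\Exp\Gamma\le C$. We will show that the policy is caught between $X_{m^-}$ and $X_{m^+}$, and that these two points give almost the same mean.

\subsection{Sample sizes are close to $n^*$}

For $\lambda\in\cL^*\setminus\{\lambda^0\}$, let $\cI$ be the union of the supports of $w_\lambda$ and $w_{\lambda^0}$. Put
\[
\|z\|:=\max_{i\in\cI}|z_i|,\qquad\Theta:=\max_{i\in\cI}|N_i-n_i^*|.
\]
We claim that on every sample path, with a constant that does not depend on $B$ or $\eta$,
\begin{equation}\label{conc}
\Theta\le C(\|z\|+\delta_\lambda+s_\lambda+d+1).
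\end{equation}

We have $\sum_k\lambda_k(t-q_k(h,z))\le s_\lambda$, and all terms are nonnegative. The same holds for $\lambda^0$, and $s_{\lambda^0}\le s_\lambda+C\|z\|$. Likewise $\sum_k\lambda_k(t_A-q_k(h^*,0))\le\delta_\lambda$, and the corresponding sum for $\lambda^0$ is zero. So for each $k$ charged by $\lambda$ or $\lambda^0$,
\begin{equation}\label{slack}
0\le t-q_k(h,z)\le C(s_\lambda+\|z\|),\qquad0\le t_A-q_k(h^*,0)\le C\delta_\lambda .
\end{equation}
Together with \eqref{feas2}, the first inequality gives
\begin{equation}\label{slack2}
0\le N_i+d-q_i(h,z)\le C(s_\lambda+\|z\|),\qquad i\in\cI .
\end{equation}
As $\lambda\ne\lambda^0$, one of them charges some $k\ge1$, and $q_k$ has a nonzero slope. Also $t-t_A=s_{\lambda^0}-w_{\lambda^0}\cdot z$. So \eqref{slack} for this $k$ gives $|h-h^*|\le C(s_\lambda+\|z\|+\delta_\lambda)$. Combining this with \eqref{slack2} proves \eqref{conc}. We also record that, by \eqref{window},
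\begin{equation}\label{zwin}
\|z\|\le|X_0|+\eta\Theta+\Gamma .
\end{equation}

\subsection{The lower bound}

Let $\lambda$ attain $\varphi^*(X_{m^-})$, with ties broken in a fixed way. Put
\[
e:=(w_\lambda-w_{\lambda^0})\cdot(Z[N\vee N^-]-z).
\]
If $e\ne0$, then $\lambda\ne\lambda^0$ and $N_i<N_i^-$ for some $i\in\cI$. Hence $1-m^-\le\Theta$. The minimality of $m^-$ gives $|X_{m^--1}|\le\Theta/B$. By \eqref{window}, $|X_0|$ and $|X_{m^-}|$ are then at most $\Theta/B+2\eta\Theta+2\Gamma$. The choice of $\lambda$ gives $\delta_\lambda\le C|X_{m^-}|$.

Insert these bounds and \eqref{zwin} in \eqref{conc}. For $B$ large and $\eta$ small we obtain $\Theta\le C(s_\lambda+d+\Gamma+1)$, with $C$ independent of $\eta$. By \eqref{window}, $|e|\le C(\eta\Theta+\Gamma)$. So for small $\eta$, in all cases,
\[
|e|\le s_\lambda+C(d+\Gamma+1).
\]

Now write
\[
t=\varphi_\lambda(Z[N\vee N^-])+w_{\lambda^0}\cdot(Z[N\vee N^-]-z)+e+s_\lambda .
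\]
The vector $\lambda$ is known at time $N_i^-$ in $\cH^i$, for each $i$. By optional stopping in each coordinate, the first term has mean $\Exp\varphi^*(X_{m^-})$ and the second has mean zero. Hence
\begin{equation}\label{low}
\Exp t\ge\Exp\varphi^*(X_{m^-})-C .
\end{equation}

\subsection{The upper bound}

Now let $\lambda$ attain $\varphi^*(z)$, so that $s_\lambda=t-\varphi^*(z)$. Put
\[
e:=(w_\lambda-w_{\lambda^0})\cdot(Z[N\vee N^+]-X_{m^+}).
\]
If $e\ne0$, then $\lambda\ne\lambda^0$ and $N_i>N_i^+$ for some $i\in\cI$. Hence $B|X_0|\le m^+\le\Theta$. The choice of $\lambda$ gives $\delta_\lambda\le C\|z\|$. As before, \eqref{conc} and \eqref{zwin} bound $\Theta$, and hence $|e|$, by $C(s_\lambda+d+\Gamma+1)$.

This time $\lambda$ is known at time $N_i$ in $\cH^i$. Optional stopping gives
\[
\Exp\varphi^*(z)=\Exp\varphi_\lambda(Z[N\vee N^+])=\Exp\varphi_\lambda(X_{m^+})-\Exp e .
\]
Therefore
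\begin{equation}\label{upp}
\Exp t\le\Exp\varphi^*(X_{m^+})+C\big(1+\Exp[t-\varphi^*(z)]\big).
\end{equation}

\subsection{Closing the gap}

By convexity, $\Exp\varphi^*(X_{m^-})\le\Exp\varphi^*(X_0)\le\Exp\varphi^*(X_{m^+})$. In view of \eqref{low} and \eqref{upp}, it remains to show that the outer terms differ by $O(1)$.

We first show that if $\lambda,\lambda'\in\cL^*$ and $w_\lambda\ne w_{\lambda'}$, then these vectors differ in a coordinate $i$ with $n_i^*\ge\epsilon L$. Let $Q\subseteq[M]$ be the set of sources charged by $\lambda$ or $\lambda'$. Since $\delta_\lambda,\delta_{\lambda'}=o(L)$, we have $n_i^*\sim\tau_AL$ on $Q$, as in \eqref{slack}. So we may suppose that $w_\lambda=w_{\lambda'}$ on $Q$. Then $\lambda_0\ne\lambda_0'$, say $\lambda_0>\lambda'_0$, and
\[
\lambda_i'-\lambda_i=(\lambda_0-\lambda_0')/K>0,\qquad i\in Q.
\]
Summing over $Q$ gives $|Q|=K>1$. Thus $\lambda'$ charges two sources, one in $A$ and one in $A^c$. Both targets are then of order $L$, so every $n_i^*$ is of order $L$, and the assertion follows.

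Let $\chi$ be a sum of independent copies of $|Z_1(1)|,\dots,|Z_M(1)|$, and let $\psi(x):=\Exp(C\chi-|x|)^+$. This function decreases in $|x|$, and it is integrable by \eqref{var}. If $\lambda$ attains $\varphi^*(x)$ and $\lambda'$ attains $\varphi^*(x+y)$, then
\[
\varphi^*(x+y)-\varphi_\lambda(x+y)\le\big(C|y|-|\varphi_\lambda(x)-\varphi_{\lambda'}(x)|\big)^+,
\]
and the left side is zero when $w_\lambda=w_{\lambda'}$. The process $X_m$ has independent centered increments, and $m^\pm$ are stopping times for the samples it uses. Let $\zeta:=\max_i\max_{k\le n_i^*}|Z_i(k)|$. Then $m^-\le m<m^+$ implies $B\zeta\ge|m|$. Hence
\begin{equation}\label{local}
\Exp\varphi^*(X_{m^+})-\Exp\varphi^*(X_{m^-})\le\sum_{w_\lambda\ne w_{\lambda'}}\sum_m\Exp\big[\psi\big(\varphi_\lambda(X_m)-\varphi_{\lambda'}(X_m)\big);\,B\zeta\ge|m|\big].
\end{equation}

Fix a pair $\lambda,\lambda'$ and a coordinate $i$ as above, and let $n_2:=\lfloor n_i^*/3\rfloor$, which is of order $L$. By Doob's inequality $\Exp\zeta^2\le CL$. So the terms with $m<-n_2$ contribute at most $C\,\Exp\zeta^2/n_2\le C$.

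For $m\ge-n_2$, the vector $X_m$ includes the first two blocks of $n_2$ increments of $Z_i$. For $j=1,2$, let $\zeta_j$ be defined as $\zeta$, with the increments in block $j$ replaced by zero. Then $\zeta\le\zeta_1+\zeta_2$ and $\Exp\zeta_j\le C\sqrt L$.

The increments of $W_i$ are not constant, because $\Exp e^{-W_i(1)}=1$ and $\mu_i>0$. By the Kolmogorov--Rogozin inequality \cite{Rogozin}, a sum of $n$ iid nonconstant variables falls in any interval of a given length with probability $O(n^{-1/2})$. Condition on everything except block $j$. Then $\zeta_j$ is fixed, and the conditional mean of the $\psi$-term in \eqref{local} is at most $C/\sqrt L$. So the terms with $m\ge-n_2$ contribute at most
\[
\frac C{\sqrt L}\sum_{j=1}^2\sum_m\Pro(2B\zeta_j\ge|m|)\le\frac C{\sqrt L}\,(1+\Exp\zeta_1+\Exp\zeta_2)\le C .
\]
This completes the proof. \hfill\IEEEQEDclosed

\section{Proof of Theorem \ref{th:avg}(ii)}\label{app:exist}

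We combine policies that are nearly optimal under one hypothesis each. Let $n_1:=\lceil L^{1/4}\rceil$. By Theorem \ref{th:second}, $\cJ_A\le V_A+C\le t_A+C\sqrt L$.

\subsection{The ingredients}

We claim that for each $A\in\cP$ there are a policy $\sigma_A\in\cC$ and a set $Q_A\subseteq[M]$ with the following properties. The set $Q_A$ meets $A\triangle D$ for every $D\in\cP\setminus\{A\}$, and $\sigma_A$ satisfies
\begin{equation}\label{ingr}
\Exp_AT\le\cJ_A+C,\qquad\Pro_A(N_i(T)<n_1)\le C/n_1,\quad i\in Q_A .
\end{equation}
Take any policy in $\cC$ with $\Exp_AT\le\cJ_A+1$. Let $h,d$ be as in Lemma \ref{lem:def}, and let $z=Z[N(T)]$. By \eqref{feas} and Markov's inequality, the second bound in \eqref{ingr} holds if $\Pro(y_i(h)<\epsilon L)\le C/\sqrt L$.

If $\ell<u$, let $Q_A$ contain $A$ when $|A|>\ell$, and $A^c$ when $|A|<u$. The targets of these sources are at least $a\wedge b$ on all of $H$, so the claim holds.

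If $\ell=u$, each of $A$ and $A^c$ meets every $A\triangle D$. All $t_\lambda$ are proportional to $\gamma$, so $t_\lambda=t_A$ for active $\lambda$. Suppose that an active $\lambda$ charges a source $i$, and put $t:=T+Md/K$. Then $t\ge q_j(h,z)$ for all $j\ge1$, and $\Exp t\ge\Exp q_0(h,z)$. Hence
\[
\lambda_i\,\Exp[t-q_i(h,z)]\le\Exp t-t_A\le C\sqrt L .
\]
Also $t\ge\max_jq_j(h,z)\ge\epsilon L-|z|$. Therefore
\[
y_i(h)/\mu_i\ge\epsilon L-2|z|-(t-q_i(h,z)).
\]
By Markov's inequality we may take for $Q_A$ the group, $A$ or $A^c$, that contains $i$.

It remains to treat the case where $\ell=u$ and only the unit vector at $0$ is active. Let $\sigma_A$ then be the pooled policy, which is within a constant of $\cJ_A$ as in the proof of part (i). Let $Q_A$ be the set of needed sources. Outside the exceptional event of Lemma \ref{lem:pooled}(ii), $N_i(T^R)<n_1$ for some $i\in Q_A$ has one of two causes. Either $W_i$ exceeds $\epsilon n_0$ within $n_1$ steps, or the policy stops before $n_0$, in which case some $|W_j|$ reaches $\gamma/2$ within $n_0$ steps. By Markov's inequality these events have probability at most $C(n_1/n_0+n_0/L)\le C/n_1$. The claim is proved.

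\subsection{The combined policy}

Keep the observations from each source in a list. Each $\sigma_D$ can be simulated by reading these lists from the beginning. A new observation is drawn only when the simulation reaches the end of a list, so one simulated step takes one real step. The policy has three stages.
\begin{enumerate}
\item At each time $n<n_1$, with $D=\Delta_n$, sample all of $Q_D$. In the same step, advance the simulation of $\sigma_D$ by one step, unless it has stopped.
\item With $D=\Delta_{n_1}$, advance the simulation of $\sigma_D$ until it stops or the time reaches $L^2$.
\item Sample all sources until \eqref{stop} holds. Call this time $T_0$, and decide $\Delta_{T_0}$.
\end{enumerate}
The decision is made when \eqref{stop} holds, so \eqref{err} is satisfied. By \eqref{target}, stage 3 always lasts at most $C(L+\Omega)$ steps.

Fix $A$. When $\Delta_n=D\ne A$ in stage 1, a source of $D\triangle A$ is sampled. Its evidence is at most $\Omega$, by Lemma \ref{lem:zone}(i). By \eqref{count}, the number $B'$ of such steps is at most $C(1+\Omega)$. So if $\Omega\le\epsilon n_1$, every source in $Q_A$ has at least $n_1/2$ samples at time $n_1$, and its evidence exceeds $\Omega$. Lemma \ref{lem:zone}(i) then forces $\Delta_{n_1}=A$. Hence the event $\{\Delta_{n_1}\ne A\}$ contributes $o(1)$ to $\Exp T_0$.

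Let $T^\sigma$ and $N^\sigma$ be the stopping time and sample sizes of $\sigma_A$ run on the lists. On $\{\Delta_{n_1}=A\}$, stage 2 ends by time $T^\sigma\vee n_1+B'$. By then source $i$ has been sampled at most $N_i^\sigma\vee n_1+B'$ times if $i\in Q_A$, and at most $N_i^\sigma+B'$ times otherwise. By \eqref{ingr}, $\Exp(n_1-N_i^\sigma)^+\le C$ for $i\in Q_A$, and hence also $\Exp(n_1-T^\sigma)^+\le C$.

If the simulation is completed, Lemma \ref{lem:def} and \eqref{target} show that stage 3 lasts at most $C(1+d+\Omega^{(T^\sigma)})$ steps. This has bounded mean. The simulation is cut off with probability $O(1/L)$, and stage 3 contributes $O(1)$ on that event too. Therefore
\[
\Exp T_0\le\Exp T^\sigma+C\le\cJ_A+C,\qquad\sum_i\Exp N_i(T_0)\le K\,\Exp T^\sigma+C\le K\cJ_A+C .
\]
Adding idle time as in \eqref{pad} gives a policy in $\cC$ with $\Exp_AT\le\cJ_A+C$ for every $A\in\cP$. \hfill\IEEEQEDclosed

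\end{document}
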